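\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Extensions without inverses]
{On $C^*$-extensions without inverses: an intermediate value argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Manuilov and Thomsen: Wassermann's
extension associated with a property T group is not semi-invertible, and a
version of it with large multiplicities has no inverse up to homotopy. Both
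proofs apply the intermediate value theorem to the top of the spectrum of an
averaging operator, and use neither asymptotic tensor norms nor $K$-theory.
The multiplicities may be arbitrary, so Wassermann's original extension has
no inverse up to homotopy either.
\end{abstract}

\maketitle

\section*{Introduction}

In the theory of Brown, Douglas and Fillmore, \cite{BDF}, an extension is
invertible when it is a direct summand of a split one. Anderson, \cite{A},
found the first extension by the compact operators which is not invertible,
and Wassermann, \cite{W}, built a very concrete one from the
finite-dimensional representations of a property T group. One may hope to
recover inverses by declaring more extensions trivial. Two natural candidates
are the extensions which split by an asymptotic homomorphism in the sense of
Connes and Higson, \cite{CH}, and the extensions which are homotopic to zero.
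Manuilov and Thomsen showed in \cite{MT} that neither suffices. By their
Theorem 1.1, Wassermann's extension is not semi-invertible, i.e.\ it is not a
summand of an asymptotically split extension. By their Theorem 2.1, if each
representation is repeated a number of times which is large compared with its
dimension, the resulting extension has no inverse up to homotopy. Their first
proof combines the asymptotic tensor norm of \cite{MT7} with Voiculescu's
theorem and the results of \cite{W}. Their second proof lifts projections and
computes $K$-groups of extensions involving an infinite product of matrix
algebras.

The purpose of this note is to prove both theorems directly from the
definition of property T, and to remove the condition on the multiplicities.
We lift the group elements to operators $u_g$, and follow the number
$\lambda_k$ at the top of the spectrum of the average of
$\re (u_g\otimes\overline{\pi}_k(g))$ over a Kazhdan set, where $\pi_k$ is the
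$k$-th representation. If Wassermann's extension is a summand, then
$\lambda_k$ is close to $1$ for large $k$. An asymptotic splitting, or a
homotopy to zero, would move $\lambda_k$ continuously across the Kazhdan gap,
and we show that it cannot pass the gap.

The use of the operators $u_g\otimes\overline{\pi}_k(g)$ goes back to
\cite{W}. The idea of fixing $k$ and exploiting the connectedness of the
parameter space comes from the proof of Lemma 1.4 in \cite{MT}, and Section 1
shows that this idea needs none of the machinery surrounding it there. In
Section 2 the $K$-theory of \cite{MT} is replaced by an elementary estimate
for tensors of small rank. It is a variant of an estimate which Farah,
\cite[Claim 5.1]{F}, derives from the Araki--Yamagami inequality in his work
on the Fredholm index and automorphisms of the Calkin algebra; our proof of it
is the computation behind Haagerup's Cauchy--Schwarz inequality for the
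minimal tensor norm, \cite{H}. A related result is due to Shulman, who proves
a lifting theorem for point-norm homotopies of $*$-homomorphisms and shows
that non-semi-invertibility implies a homotopy version of itself,
\cite[Proposition 53]{S}. To apply this to Wassermann's extension one needs
the first theorem of \cite{MT} as input. The homotopies considered below are
those of \cite{MT}, which need not be point-norm continuous. None of the
results just mentioned is used in our proofs.

\section{Wassermann's extension has no semi-inverse}

\subsection{The extension}

Let $G$ be a countable discrete group with property T, and let
$\pi_1,\pi_2,\dots$ be an infinite sequence of pairwise inequivalent
irreducible unitary representations of $G$ on spaces $H_k$ of finite dimension
$d_k$. Such a sequence exists for $G=SL_3(\mathbb Z)$, for instance. Choose
any integers $n_k\geq 1$, and let $\pi=\oplus_k\, n_k\cdot\pi_k$ act on $H$.
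We identify $H_k$ with the subspace of $H$ carrying the first copy of $\pi_k$.
Write $\K=\K(H)$, let $q:\LL(H)\to Q(\K)$ be the quotient map onto the Calkin
algebra, and put $E=C^*(\pi(G))+\K$ and $A=q(E)$. We obtain an extension
\begin{equation}\label{ext}
0\longrightarrow \K\longrightarrow E\longrightarrow A\longrightarrow 0,
\end{equation}
whose Busby invariant is the inclusion $\tau:A\to Q(\K)$. Wassermann's example
is the case where every $n_k$ is $1$ and the sequence represents all classes
of finite-dimensional irreducible representations.

The sum of $\tau$ and a $*$-homomorphism $\psi:A\to Q(\K)$ is
$$
\tau\oplus\psi=\Ad q(V_1)\circ\tau+\Ad q(V_2)\circ\psi,
$$
where $V_1,V_2\in\LL(H)$ are any isometries with $V_1V_1^*+V_2V_2^*=1$. The
extension (\ref{ext}) is \emph{semi-invertible} if for some $\psi$ there is an
asymptotic homomorphism $(\varphi_t)_{t\in[0,\infty)}:A\to\LL(H)$ with
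$q\circ\varphi_t=\tau\oplus\psi$ for all $t$. Recall that the functions
$t\mapsto\varphi_t(a)$ are then bounded and norm-continuous, and define a
$*$-homomorphism from $A$ to
$C_b([0,\infty),\LL(H))/C_0([0,\infty),\LL(H))$. No map is assumed to be
unital.

\begin{thm}\label{T1}
The extension $(\ref{ext})$ is not semi-invertible.
\end{thm}

\subsection{Averaging operators}

Property T, \cite{BHV}, provides a non-empty finite set $S\subset G$ and
$\kappa\in(0,1]$ such that
$\max_{g\in S}\|\rho(g)\xi-\xi\|\geq\kappa\|\xi\|$ whenever $\rho$ is a
unitary representation and $\xi$ is orthogonal to its invariant vectors. Put
$\delta=\kappa^2/(2|S|)$ and
$m(\rho)=\frac1{|S|}\re\sum_{g\in S}\rho(g)$. Since
$\re\langle\rho(g)\xi,\xi\rangle=\|\xi\|^2-\frac12\|\rho(g)\xi-\xi\|^2$,
\begin{equation}\label{gap}
\begin{gathered}
m(\rho)=1\ \text{ on the invariant vectors of $\rho$,}\\
m(\rho)\leq 1-\delta\ \text{ on their orthogonal complement.}
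\end{gathered}
\end{equation}
Fix the point $c=1-\delta/4$ of the gap $(1-\delta,1)$, and a continuous
function $f:\mathbb R\to[0,1]$ which vanishes outside the gap and has
$f(c)=1$. Let $h(y)=\max\{y-(1-\delta),0\}$. Note that $f(0)=h(0)=0$.

Let $\overline{\pi}_k$ be the conjugate of $\pi_k$, acting on
$\overline{H}_k$. By Schur's lemma, $\pi_j\otimes\overline{\pi}_k$ has no
non-zero invariant vectors when $j\neq k$, and the invariant vectors of
$\pi_k\otimes\overline{\pi}_k$ are the multiples of the unit vector
$$
\Omega_k=d_k^{-1/2}\sum\nolimits_{i} v_i\otimes\overline{v}_i,
$$
where $(v_i)$ is any orthonormal basis of $H_k$.

All tensor products of $C^*$-algebras are minimal. Set
$D_k=\LL(\overline{H}_k)$, $D=\prod_k D_k$ and
$w_g=(\overline{\pi}_k(g))_k\in D$. For a family $u=(u_g)_{g\in G}$ in a
unital $C^*$-algebra $M$, define
$$
x(u)=\frac1{|S|}\re\sum_{g\in S}u_g\otimes w_g\in M\otimes D .
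$$
Let $x_k(u)$ be its image in $M\otimes D_k$, and let $\lambda_k(u)$ be the
largest point of the spectrum of $x_k(u)$. Thus
$x_k(\rho)=m(\rho\otimes\overline{\pi}_k)$ for a unitary representation
$\rho$.

\begin{lem}\label{ideal}
Let $J$ be an ideal in $M$, let $\theta:A\to M/J$ be a $*$-homomorphism, and
let $u_g\in M$ lift $\theta(q(\pi(g)))$ for $g\in G$. Then
\begin{enumerate}
\item[(a)] $h(x_k(u))\in J\otimes D_k$ for every $k$;
\item[(b)] $f(x(u))\in J\otimes D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The invariant vectors of $\pi\otimes\overline{\pi}_k$ form a space of
dimension $n_k$, so $h(x_k(\pi))$ has finite rank by (\ref{gap}). It is
therefore annihilated by $(\theta\circ q)\otimes\id$. But its image under this
map is the image of $h(x_k(u))$ in $(M/J)\otimes D_k$.

(b) The map $g\mapsto u_g\otimes w_g$ is multiplicative and takes inverses to
adjoints modulo $J\otimes D$. In a faithful representation of
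$(M\otimes D)/(J\otimes D)$ it thus becomes the direct sum of a unitary
representation of $G$ and a zero map. By (\ref{gap}), $f$ vanishes on the
spectrum of the image of $x(u)$.
\end{proof}

\begin{lem}\label{top}
Let $\psi:A\to Q(\K)$ be a $*$-homomorphism, and let $u_g\in\LL(H)$ lift
$(\tau\oplus\psi)(q(\pi(g)))$ for $g\in G$. Then $\lambda_k(u)>c$ for all
large $k$.
\end{lem}

\begin{proof}
The operators $K_g=V_1^*u_gV_1-\pi(g)$ are compact and the subspaces $H_k$
are mutually orthogonal, so $\|K_g|_{H_k}\|\to0$ as $k\to\infty$. Testing
$x_k(u)$ on the unit vector $(V_1\otimes1)\Omega_k$ gives
$\lambda_k(u)\geq1-\max_{g\in S}\|K_g|_{H_k}\|$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Suppose that $(\varphi_t)$ is an asymptotic homomorphism with
$q\circ\varphi_t=\tau\oplus\psi$, and put $u_g(t)=\varphi_t(q(\pi(g)))$.
Lemma \ref{ideal} applies with $M=C_b([0,\infty),\LL(H))$ and
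$J=C_0([0,\infty),\LL(H))$. By part (b),
$\sup_k\|f(x_k(u(t)))\|\to0$ as $t\to\infty$. Since $f(c)=1$, there is a $t_0$
such that
\begin{equation}\label{avoid}
\lambda_k(u(t))\neq c\quad\text{for all $k$ and all $t\geq t_0$.}
\end{equation}
By Lemma \ref{top} we can fix $k$ with $\lambda_k(u(t_0))>c$. By Lemma
\ref{ideal}(a), $\|h(x_k(u(t)))\|\to0$, so $\lambda_k(u(t))<c$ for large $t$.
As $x_k(u(t))$ is norm-continuous in $t$, the function
$t\mapsto\lambda_k(u(t))$ is continuous. It must take the value $c$ on
$[t_0,\infty)$, contrary to (\ref{avoid}). \qed

\section{No inverse up to homotopy}

\subsection{Arbitrary multiplicities}

Let $I\K=C([0,1],\K)$. Evaluation at $s\in[0,1]$ extends to a
$*$-homomorphism $M(I\K)\to\LL(H)$, written $y\mapsto y(s)$, and induces
$\widehat{\ev}_s:Q(I\K)\to Q(\K)$. As in \cite{MT}, the extension (\ref{ext})
is invertible in the semigroup $\Ext_h(A,\K)$ of homotopy classes of
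extensions if there are $*$-homomorphisms $\psi:A\to Q(\K)$ and
$\Phi:A\to Q(I\K)$ with
\begin{equation}\label{hom}
\widehat{\ev}_0\circ\Phi=0,\qquad \widehat{\ev}_1\circ\Phi=\tau\oplus\psi .
\end{equation}

\begin{thm}\label{T2}
For every choice of the multiplicities $n_k\geq1$, the extension
$(\ref{ext})$ is not invertible in $\Ext_h(A,\K)$.
\end{thm}

Theorem 2.1 of \cite{MT} is the case $n_k/d_k\to\infty$. Along a homotopy the
group relations hold modulo operators which are compact but need not be small.
To replace (\ref{avoid}) we shall show that a fixed finite-dimensional
subspace of $H$ cannot produce an eigenvalue as large as $c$ when $k$ is
large.

\subsection{Tensors of small rank}

The first lemma is well known, cf.\ \cite{W}.

\begin{lem}\label{dim}
$d_k\to\infty$ as $k\to\infty$.
\end{lem}

\begin{proof}
Otherwise infinitely many $\pi_k$ can be realized on the same space
$\mathbb C^d$. By compactness of $U(d)^S$ there are $j\neq k$ with
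$\|\pi_j(g)-\pi_k(g)\|<\delta$ for all $g\in S$, whence
$\|x_k(\pi_j)-x_k(\pi_k)\|<\delta$. This is impossible, because
$\lambda_k(\pi_k)=1$ and $\lambda_k(\pi_j)\leq1-\delta$ by (\ref{gap}).
\end{proof}

\begin{lem}[cf.\ {\cite[Claim 5.1]{F}}]\label{rank}
Let $u=(u_g)$ be any family of contractions on $H$, let $H_0\subset H$ be a
subspace of finite dimension $r$, and let
$\xi\in H_0\otimes\overline{H}_k$ have norm at most $1$. Then
$$
\langle x_k(u)\xi,\xi\rangle\leq1-\frac{\delta}{2}+\frac{r}{2d_k}.
$$
\end{lem}

\begin{proof}
Take a singular value decomposition
$\xi=\sum_i t_i\,e_i\otimes\overline{v}_i$. It has at most $r$ terms, the
families $(e_i)$ in $H_0$ and $(v_i)$ in $H_k$ are orthonormal, $t_i\geq0$,
and $\sum_it_i^2\leq1$. Put $\eta=\sum_it_i\,v_i\otimes\overline{v}_i$. For
$g\in S$, write $\alpha_{ij}=\langle u_ge_j,e_i\rangle$ and
$\beta_{ij}=\langle\pi_k(g)v_j,v_i\rangle$. Then
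\begin{align*}
2\re\langle(u_g\otimes\overline{\pi}_k(g))\xi,\xi\rangle
&=2\re\sum_{i,j}t_it_j\,\alpha_{ij}\overline{\beta_{ij}}\\
&\leq\sum_{i,j}t_it_j|\alpha_{ij}|^2+\sum_{i,j}t_it_j|\beta_{ij}|^2 .
\end{align*}
The first sum on the right is at most $1$, because
$t_it_j\leq\frac12(t_i^2+t_j^2)$ and the rows and columns of the contraction
$(\alpha_{ij})$ have norm at most $1$. The second sum equals
$\langle(\pi_k(g)\otimes\overline{\pi}_k(g))\eta,\eta\rangle$. Averaging over
$S$ and using (\ref{gap}), we get
$$
2\langle x_k(u)\xi,\xi\rangle\leq1+\langle x_k(\pi_k)\eta,\eta\rangle
\leq1+(1-\delta)+|\langle\eta,\Omega_k\rangle|^2 .
$$
Finally, $|\langle\eta,\Omega_k\rangle|^2=(\sum_it_i)^2/d_k\leq r/d_k$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Suppose that (\ref{hom}) holds. Any lift of $\Phi(q(\pi(g)))$ to $M(I\K)$ has
a compact value at $0$, and subtracting this constant gives a lift in the
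$C^*$-algebra $\{y\in M(I\K):y(0)=0\}$. Contractions lift to contractions
under surjective $*$-homomorphisms, so we can choose lifts $u_g$ with
$\|u_g\|\leq1$ and $u_g(0)=0$. We apply Lemma \ref{ideal} with $M=M(I\K)$ and
$J=I\K$.

By part (a), $s\mapsto h(x_k(u(s)))$ is a norm-continuous path of compact
operators. Its norm $h(\lambda_k(u(s)))$ is $0$ at $s=0$, and for large $k$ it
exceeds $h(c)>0$ at $s=1$, by Lemma \ref{top}. So for each large $k$ there is
an $s_k$ at which this norm equals $h(c)$. Put $X_k=x_k(u(s_k))$. The positive
compact operator $h(X_k)$ has a unit eigenvector $\xi_k$ with eigenvalue
$h(c)$. Since $h$ takes this value only at $c$,
$$
X_k\xi_k=c\,\xi_k\qquad\text{and}\qquad f(X_k)\xi_k=\xi_k .
$$

Let $\varepsilon>0$. The elements $F\otimes1$, where $F$ is a finite rank
projection on $H$ regarded as a constant function, form an approximate unit
for $I\K\otimes D$. By Lemma \ref{ideal}(b) there is therefore one such $F$,
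independent of $k$, with $\|((1-F)\otimes1)f(X_k)\|\leq\varepsilon$ for all
large $k$. Hence $\xi_k'=(F\otimes1)\xi_k$ satisfies
$\|\xi_k-\xi_k'\|\leq\varepsilon$. As $\|X_k\|\leq1$, Lemma \ref{rank} gives
$$
1-\frac{\delta}{4}=\langle X_k\xi_k,\xi_k\rangle
\leq\langle X_k\xi_k',\xi_k'\rangle+2\varepsilon
\leq1-\frac{\delta}{2}+\frac{\rank F}{2d_k}+2\varepsilon .
$$
Letting $k\to\infty$, we get $\delta\leq8\varepsilon$ by Lemma \ref{dim}.
This is absurd, since $\varepsilon$ was arbitrary. \qed

\subsection{Concluding remarks}

The growth condition in \cite{MT} is needed there because the $K$-theoretic
obstruction records the sequence $(n_k)$ only modulo sequences of size
$O(d_k)$. Lemma \ref{rank} shows that compact errors cannot create even one
eigenvalue $c$ when $k$ is large. This is why multiplicity one is enough.

Asymptotically split extensions are homotopic to zero, cf.\
\cite[Section 1]{MT7}. So Theorem \ref{T2}, which now covers Wassermann's
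original extension, also implies Theorem \ref{T1}. We have kept the direct
proof of Theorem \ref{T1} because it needs only Lemmas \ref{ideal} and
\ref{top}.

\begin{thebibliography}{99}

\bibitem{A}
J. Anderson, \emph{A $C^*$-algebra $A$ for which $\Ext(A)$ is not a group},
Ann. of Math. \textbf{107} (1978), 455--458.

\bibitem{BHV}
B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem{BDF}
L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of
$C^*$-algebras and $K$-homology}, Ann. of Math. \textbf{105} (1977), 265--324.

\bibitem{CH}
A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et
$K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311}
(1990), 101--106.

\bibitem{F}
I. Farah, \emph{Automorphisms of the Calkin algebra preserve the Fredholm
index}, preprint, 2026, arXiv:2612.19007.

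\bibitem{H}
U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps},
Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{MT7}
V. Manuilov and K. Thomsen, \emph{On the asymptotic tensor norm},
arXiv:math/0311059.

\bibitem{MT}
V. Manuilov and K. Thomsen, \emph{On the lack of inverses to $C^*$-extensions
related to property T groups}, Canad. Math. Bull. \textbf{50} (2007),
268--283. Numbering as in arXiv:math/0501412.

\bibitem{S}
T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces},
preprint, arXiv:2508.00125.

\bibitem{W}
S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's
property T}, Ann. of Math. \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
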